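\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amscd,amssymb}
\newcommand{\qed}{\hfill$\square$\par}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\sect}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak}
\newcommand{\para}[1]{\par\medskip(#1)\ }
\newcommand{\stat}[2]{\par\medskip\noindent\textsc{#1}.\ {\itshape #2}\par}
\newcommand{\pf}{\par\medskip\noindent\textit{Proof}.\ }
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\textsc{A short proof of Druel's theorem}}
\centerline{\textsc{on semistable sheaves of rank 2}}
\centerline{\textsc{with $c_1=0$, $c_2=2$ and $c_3=0$ on a cubic threefold}}
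\vspace{0.8cm}

\sect{1. Introduction}

\para{1.1} Throughout, $X\subset\PP^4$ is a smooth complex cubic, with
equation $f$ and hyperplane class $h$. Thus $\mathrm{Pic}(X)=\mathbb{Z}h$,
$\omega_X=\cO_X(-2)$, and $X$ contains no plane. The intermediate Jacobian
$J=J(X)$ is an abelian fivefold with cotangent space $H^1(\Omega^2_X)$. A
cycle $z\in CH^2(X\times T)$, with $T$ smooth, connected and
quasi-projective, defines an Abel--Jacobi morphism $\Phi_z:T\to J$,
$t\mapsto z_t-z_{t_0}$. If $[z]\in H^2(\Omega^2_{X\times T})$ is the class of
$z$, then
\begin{equation}\label{AJ}
\Phi_z^*\omega=\pm\pr_{T*}([z]\cup\pr_X^*\omega)
\qquad\text{for }\omega\in H^1(\Omega^2_X).
\end{equation}
See [V], ch.~12, for projective $T$; in general, extend $z$ to a smooth
compactification.

The lines of $X$ form a smooth irreducible projective surface $B$, the Fano
surface. Fix a line $\ell_0$. The map $\ell\mapsto\ell-\ell_0$ is a closed
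embedding of $B$ in $J$ and induces an isomorphism $\Alb(B)\simeq J$ ([C-G];
see also [Hu], ch.~5).

\para{1.2} Stability is meant in the sense of Gieseker, and $\mu$-stability
refers to the slope. For brevity, an \emph{instanton sheaf} is any semistable
sheaf of rank 2 on $X$ with $c_1=0$, $c_2=2$ and $c_3=0$; no cohomological
vanishing is assumed. The numerical conditions say that its Hilbert
polynomial is
$$P(n)=n(n+1)(n+2)=2\chi(\cO_X(n))-(2n+2),$$
twice that of the ideal of a line. Let $M$ be the moduli scheme of instanton
sheaves. We give a new proof of the following result.

\stat{Theorem 1.3 (Druel [D])}{For every smooth cubic threefold $X$, the
scheme $M$ is isomorphic to the blow-up of $J(X)$ along a translate of $-B$.}

\para{1.4} Druel classifies the instanton sheaves, using Castelnuovo curves of
degree 14 in the locally free case. He proves that $M$ is smooth by Luna
slices and concludes by a factorization theorem for birational morphisms. He
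also relies on two earlier theorems, proved by means of elliptic quintics:
the map $c:M\to J$ given by the second Chern class is \'etale on the locus of
bundles ([M-T]), and it has degree one ([I-M]). Beauville [B] simplified the
proofs of these two theorems, using the Wahl map for the first and rational
quartics and Prym varieties for the second; he refers to [D] for the delicate
points about sheaves. The later studies [L-M-S] and [Q] take Druel's results
as input.

\para{1.5} We use none of these results and none of these tools. After a
short proof of the classification (2.2 and 3.4), one computation, valid for
all instanton sheaves at once, shows that they are unobstructed and controls
the differential of $c$ (4.4 and 4.5). It follows that $c$ is \'etale over the
complement of a subset of codimension at least 2 in $J$. Purity of the branch
locus and the equality $\Alb(B)=J$ then force $c$ to be birational (4.9). The
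same computation identifies the contracted divisor with the exceptional
divisor of the blow-up (4.10). The smoothness of $M$ is a consequence of the
theorem and is not needed in its proof.

\para{1.6} Several ingredients are not new. The statement of the
classification, the sheaves attached to conics, the passage to $\PP^4$ in 3.5
and the observation that conics are contracted onto $-B$ come from [D].
Lemma 2.1 is in the tradition of the restriction arguments of [Ba] and [H].
The trace formula for the infinitesimal Abel--Jacobi map goes back to
Griffiths and to [B-F]. The identity (\ref{link}), which we reprove, is a form
of the relation between the Atiyah class and the linkage class found by
Kuznetsov and Markushevich [K-M]. Shinder and Soldatenkov [S-S] used that
relation to differentiate the Abel--Jacobi map of twisted cubics on $X$.
Lemma 4.2 is a concrete form of Kuznetsov's description of a Serre functor
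([K]; compare [K-M], \S4).

\para{1.7} \textit{Reflexive sheaves}. A reflexive sheaf $F$ of rank 2 on $X$
with $c_1=0$ is self-dual, is locally free outside a finite set, and has
$H^1(F(n))=0$ for $n\ll0$ ([H], \S\S1--2). If $F$ is $\mu$-semistable, so is
its restriction to a general hyperplane section ([M], thm.~3.1).

\para{1.8} \textit{Regularity}. A coherent sheaf $F$ on a projective space is
$m$-regular if $H^i(F(m-i))=0$ for $i>0$. Then $F(n)$ is globally generated
and has no higher cohomology for all $n\ge m$ ([Mu], lect.~14).

\para{1.9} A sheaf is \emph{acyclic} if all its cohomology groups vanish,
including $H^0$. We write $F_Y$ for $F\otimes\cO_Y$, and $V=H^0(\cO_X(1))$
for the space of linear forms.

\sect{2. Stable bundles of rank 2 on the cubic}

\stat{Lemma 2.1}{Let $F$ be a $\mu$-semistable reflexive sheaf of rank $2$ on
$X$ with $c_1=0$, $c_2\le2$ and $H^0(F)=0$. There is a smooth hyperplane
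section $S$ such that $F_S$ is locally free and $H^0(F_S)=0$.}

\pf For general $S$, the sheaf $F_S$ is a $\mu$-semistable bundle (1.7), and
Serre duality reads $H^i(F_S(n))^*=H^{2-i}(F_S(-1-n))$. Suppose that
$H^0(F_S)\ne0$ for all such $S$. A nonzero section cannot vanish on a curve,
so it gives an exact sequence
$$0\to\cO_S\to F_S\to I_Z\to0,$$
where $Z\subset S$ has length $c_2(F)\le2$ and may be empty. Hence
$H^1(F_S(n))\subset H^1(I_Z(n))$. This shows that $H^1(F_S(n))=0$ for $n\ge1$,
and therefore for $n\le-2$. Starting from $n\ll0$, the sequences
\begin{equation}\label{res}
0\to F(n-1)\to F(n)\to F_S(n)\to0
\end{equation}
give $H^1(F(-2))=0$, and then two injections
$$0\ne H^0(F_S)\hookrightarrow H^1(F(-1))\hookrightarrow
H^1(F_S(-1))=H^1(F_S)^*.$$
But $h^1(F_S)\le h^1(I_Z)\le1$, and $h^1(I_Z)=1$ only if $Z$ has length 2. So
$Z$ has length 2 and both injections are bijective.

In particular, a generator $\eta$ of $H^1(F(-1))$ is killed by the equation of
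$S$. This holds for general $S$, so $V\eta=0$. The image $\eta'$ of $\eta$ in
$H^1(I_Z(-1))=H^0(\cO_Z(-1))$ is nonzero, and $V\eta'$ maps to zero in
$H^1(I_Z)=H^0(\cO_Z)/\CC$. Since $V\to H^0(\cO_Z(1))$ is onto, $V\eta'$ is a
nonzero ideal of the two-dimensional algebra $H^0(\cO_Z)$ consisting of
constants. This is impossible.\qed

\stat{Proposition 2.2}{Let $E$ be an instanton sheaf with $\Hom(E,\cO_X)=0$.
Then $E$ is a stable bundle, and $E$, $E(-1)$, $E(-2)$ are acyclic.}

\pf A torsion-free quotient of $E$ of rank 1 and slope $\le0$ would embed in
$\cO_X$, so $E$ is $\mu$-stable. Put $F=E^{**}\simeq E^*$. Then $H^0(F)=0$ and
$c_2(F)=2-d$, where $d\ge0$ is the degree of the 1-cycle of $F/E$. Choose $S$
as in 2.1. We have $h^0(F_S)=0$, $h^2(F_S)=h^0(F_S(-1))=0$ and $\chi(F_S)=d$.
Hence $d=0$ and $F_S$ is acyclic. By duality so is $F_S(-1)$, and $F_S$ is
1-regular. Thus $H^1(F_S(n))=0$ for $n\ge0$, and by duality for all $n$.

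Starting from $n\ll0$ and $n\gg0$ respectively, (\ref{res}) now gives
$H^1(F(n))=0$ and $H^2(F(n))=0$ for all $n$. In particular $F$ is
Cohen--Macaulay, hence locally free. Since $H^3(F(n))^*=H^0(F(-2-n))$, the
sheaves $F$, $F(-1)$, $F(-2)$ are acyclic. Finally $F/E$ has finite length
$\chi(F)-\chi(E)=0$.\qed

\sect{3. Semistable sheaves of rank 2 on the cubic}

\para{3.1} A \emph{conic} is a plane curve of degree 2. A \emph{pointed conic}
$(C,p)$ is a conic $C\subset X$ together with a smooth point $p$ of $C$, so
$C$ is smooth or a pair of distinct lines. Put $R=\cO_C(p)$. The line bundle
$R(-1)$ has degree $-1$ in the first case and bidegree $(0,-1)$ in the second,
so it is acyclic. Thus $R$ is 0-regular and $h^0(R)=2$. Define $E_{C,p}$ by
$$0\to E_{C,p}\to H^0(R)\otimes\cO_X\to R\to0.$$
It has Hilbert polynomial $P$, and $c_2(E_{C,p})=C$ in $CH^2(X)$. Moreover
$E_{C,p}^{**}/E_{C,p}=R$. For smooth $C$, the sheaf $E_{C,p}$ is independent
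of $p$ and determines $C$.

\stat{Lemma 3.2}{The sheaf $E_{C,p}$ is semistable. It is stable if $C$ is
smooth, and is an extension of ideals of lines otherwise.}

\pf It suffices to test saturated subsheaves of rank 1 and slope $\ge0$. The
bidual of such a subsheaf is $\cO_X s$ for some nonzero $s\in H^0(R)$. So the
subsheaf is $E_{C,p}\cap\cO_Xs\simeq I_W$, where $\cO_W$ is the image of
$s:\cO_X\to R$. Here $W$ is either $C$, with Hilbert polynomial $2n+1$, which
exceeds $n+1$, or a line of $C$, with Hilbert polynomial $n+1$. This proves
semistability, and stability for smooth $C$.

If $C=\ell\cup\ell'$ with $p\in\ell$, take $s$ vanishing at the node. Then
$s$ vanishes on $\ell'$, and we have $W=\ell$ and $R/\cO_W=\cO_{\ell'}$. Hence
$E_{C,p}/I_\ell\simeq I_{\ell'}$.\qed

\stat{Lemma 3.3}{If a subscheme $W\subset\PP^4$ has Hilbert polynomial $2n+a$,
then $a\ge1$. If $a=1$, then $W$ is a conic.}

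\pf Removing isolated and embedded points lowers $a$, so we may assume there
are none. If $W$ is reduced, it is a conic ($a=1$) or two skew lines ($a=2$).
Otherwise $W$ is supported on a line $\ell$. The kernel of $\cO_W\to\cO_\ell$
is pure of multiplicity one, so it is $\cO_\ell(a-2)$. It is a quotient of the
conormal bundle $\cO_\ell(-1)^3$ of $\ell$ in $\PP^4$. Hence $a\ge1$, and if
$a=1$, two independent linear forms vanish on $W$.\qed

\stat{Theorem 3.4}{Every instanton sheaf $E$ is of one of the following
types:\\
{\rm(a)} $\Hom(E,\cO_X)=0$;\\
{\rm(b)} $E$ is an extension $0\to I_\ell\to E\to I_{\ell'}\to0$, for two
lines $\ell$, $\ell'$ of $X$;\\
{\rm(c)} $E\simeq E_{C,p}$ for a pointed conic $(C,p)$.}

\pf By $\mu$-semistability, a nonzero map $\varphi:E\to\cO_X$ gives an exact
sequence
$$0\to I_W\to E\overset{\varphi}{\to}I_Z\to0$$
with $W$ and $Z$ of dimension at most 1. The Hilbert polynomials of $W$ and
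$Z$ add up to $2n+2$, and $\dim W=1$ by semistability. If $\dim Z=1$, then $W$
and $Z$ have degree 1 and each contains a line. As a line has Hilbert
polynomial $n+1$, both are lines, and we are in case (b).

We may therefore assume that a nonzero $\varphi$ exists and that $Z$ is finite
for every nonzero $\varphi$. Since $\Ext^1(I_Z,\cO_X)=H^2(I_Z(-2))^*=0$, the
inclusion $I_W\subset\cO_X$ extends to a map $\psi:E\to\cO_X$. Then
$(\psi,\varphi)$ embeds $E$ in $\CC^2\otimes\cO_X$, with a cokernel $R$ which
fits in an exact sequence
\begin{equation}\label{R}
0\to\cO_W\overset{s}{\to}R\to\cO_Z\to0,
\end{equation}
where $s$ is the first basis vector of $\CC^2$. Choose a point $p\notin Z$ on
a one-dimensional component of $W$. The stalk $R_p$ is isomorphic to the
one-dimensional local ring $A=\cO_{W,p}$. In particular $R\otimes\CC(p)$ has
dimension 1.

Now change the basis of $\CC^2$ so that $s$ maps to zero in $R\otimes\CC(p)$,
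and take the new second coordinate as $\varphi$. We obtain a new sequence
(\ref{R}), in which $Z$ is finite and contains $p$. By 3.3, the new $W$ is a
conic $C$ and $Z$ is the reduced point $p$. Thus $s$ generates the maximal
ideal of $A$. So $A$ is a discrete valuation ring, and
$\cO_{C,p}\simeq sA\simeq A$. Hence $C$ is smooth at $p$, and $R$ is a line
bundle on $C$ with a section whose zero scheme is $p$; that is,
$R=\cO_C(p)$. Finally $H^0(E)=0$ by semistability, so $\CC^2\to H^0(R)$ is
bijective and $E\simeq E_{C,p}$.\qed

\stat{Corollary 3.5}{For every instanton sheaf $E$, the sheaves $E$ and
$E(-1)$ are acyclic, and $E(1)$ is globally generated and has no higher
cohomology.}

\pf In case (a), apply 2.2 and (1.8). Taken together, the stated properties
are preserved by extensions. So it remains to check them for
$G=\ker(H^0(R)\otimes\cO_X\to R)$, where $R$ is $\cO_\ell$ or $\cO_C(p)$.
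Since $R(-1)$ is acyclic and $H^1(R)=0$, the sheaves $G$ and $G(-1)$ are
acyclic, and $G'=\ker(H^0(R)\otimes\cO_{\PP^4}\to R)$ is 1-regular. We
conclude by the exact sequence
$0\to H^0(R)\otimes\cO_{\PP^4}(-2)\to G'(1)\to G(1)\to0$.\qed

\sect{4. The moduli space of semistable sheaves on the cubic}

\para{4.1} Let $E$ be an instanton sheaf. Put $U=E(1)$ and $H=H^0(U)$. By 3.5,
evaluation of sections gives exact sequences on $\PP^4$ and on $X$:
$$0\to N\to H\otimes\cO_{\PP^4}\to U\to0,\qquad
0\to K\to H\otimes\cO_X\overset{\pi}{\to}U\to0.$$
The sheaf $N$ contains $f\cdot H\otimes\cO_{\PP^4}(-3)$, with quotient $K$.
Dividing by $f\cdot N(-3)$ gives
\begin{equation}\label{N}
0\to U(-3)\to N_X\to K\to0.
\end{equation}
Let $e_1\in\Ext^1(U,K)$ and $e_2\in\Ext^1(K,U(-3))$ be the classes of the last
two sequences. All $\Ext$ groups are taken on $X$.

\stat{Lemma 4.2}{For all $i$, composition with $e_2$ is an isomorphism
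$$\Ext^i(E,K)\simeq\Ext^{i+1}(E,E(-2)).$$}

\pf By 3.5, the sheaves $N$, $N(-1)$ and $N(-2)$ are acyclic. Beilinson's
theorem [Be] says that $\cO(-2),\dots,\cO(2)$ is a full exceptional collection
on $\PP^4$. So $N$ lies in the triangulated subcategory generated by $\cO(-2)$
and $\cO(-1)$. Since $N$ is torsion-free, $N_X$ is its derived restriction,
and lies in the subcategory generated by $\cO_X(-2)$ and $\cO_X(-1)$. But
$\Ext^i(E,\cO_X(-k))=H^{3-i}(E(k-2))^*=0$ for $k=1,2$. Hence $\Ext^i(E,N_X)=0$
for all $i$, and we apply $\Hom(E,-)$ to (\ref{N}).\qed

\stat{Lemma 4.3}{We have $\Hom(E,K)=0$. If $x\in V$ is nonzero and the
multiplication map $x:E\to U$ factors through $\pi$, then
$E^{**}\simeq\cO_X^2$ and $x$ annihilates $E^{**}/E$.}

\pf Let $u:E\to H\otimes\cO_X$ be a map of rank $r>0$. Its image $G$ has
$c_1(G)\ge0$, so the nonzero map $\det G\to\Lambda^rH\otimes\cO_X$ is
constant. Thus $G\subset H'\otimes\cO_X$ for a subspace $H'\subset H$ of
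dimension $r$. If $\pi u=0$, the elements of $H'$ are sections of $U$ which
vanish generically, and this is absurd. If $\pi u=x$, then $u$ is injective
and identifies $E^{**}$ with $H'\otimes\cO_X$. The map
$\pi:E^{**}\to E(1)\subset E^{**}(1)$ agrees with $x$ on $E$, hence
everywhere. So $xE^{**}\subset E(1)$.\qed

\stat{Corollary 4.4}{We have $\Ext^2(E,E)=0$. If $E$ is stable, then
$\Ext^1(E,E)$ has dimension $5$.}

\pf By Serre duality, 4.2 and 4.3,
$\Ext^2(E,E)^*=\Ext^1(E,E(-2))=\Hom(E,K)=0$. Also
$\Ext^3(E,E)^*=\Hom(E,E(-2))=0$, and $\chi(E,E)=-4$ by Riemann--Roch.\qed

\medskip
Let $\kappa\in\Ext^1(\Omega^1_X,\cO_X(-3))=H^1(T_X(-3))$ be the class of the
conormal sequence. By the Euler sequence, $T_{\PP^4}(-2)_X$ has no $H^0$ and
no $H^1$. So $x\mapsto x\kappa$ is an isomorphism from $V$ onto
$H^1(T_X(-2))=H^1(\Omega^2_X)$. We use it to identify every cotangent space of
$J$ with $V$.

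\stat{Proposition 4.5}{Let $\cE$ be a flat family of instanton sheaves over a
smooth quasi-projective variety $T$, and define $c_T:T\to J$ by
$t\mapsto c_2(\cE_t)-2\ell_0$. Let $t\in T$ and $E=\cE_t$, and assume that the
Kodaira--Spencer map $T_tT\to\Ext^1(E,E)$ is onto. If a nonzero $x\in V$
vanishes on the image of $dc_T$ at $t$, then $E^{**}\simeq\cO_X^2$ and $x$
annihilates $E^{**}/E$.}

\pf The Atiyah class $\At(U)\in\Ext^1(U,U\otimes\Omega^1_X)$ is the class of
the sequence of first jets of $U$. We use two standard properties ([H-L],
\S10.1). First, the cycle $z=(c_1^2-2c_2)(\cE(1))$ has class
$\tr(\At(\cE(1))^2)$, up to a nonzero constant. Second, along $X\times\{t\}$
the two components of $\At(\cE(1))$ are $\At(U)$ and, up to sign, the
Kodaira--Spencer map. Now $\Phi_z=-2c_T$ up to translation. So if $v\in T_tT$
has Kodaira--Spencer class $\xi\in\Ext^1(U,U)$, formula (\ref{AJ}) gives, up
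to a nonzero constant,
$$\langle x,dc_T(v)\rangle=\tr\bigl(x\kappa\circ\At(U)\circ\xi\bigr)
\in H^3(\omega_X)=\CC.$$
Since $\xi$ is arbitrary, Serre duality shows that $x\kappa\circ\At(U)=0$.

We claim that
\begin{equation}\label{link}
\kappa\circ\At(U)=\pm\,e_2\circ e_1\quad\text{in }\Ext^2(U,U(-3)).
\end{equation}
Let $(s_i)$ be a basis of $H$. The rule
$\sum s_i\otimes g_i\mapsto\sum s_i\otimes dg_i$ is $\cO$-linear on relations
$\sum g_is_i=0$. It therefore defines maps
$N_X\to U\otimes\Omega^1_{\PP^4}$ and $\beta:K\to U\otimes\Omega^1_X$. The
first sends $s\otimes f$ to $s\otimes df$, so we have a commutative diagram
with exact rows
$$
\begin{CD}
0@>>>U(-3)@>>>N_X@>>>K@>>>0\\
@. @| @VVV @VV{\beta}V @.\\
0@>>>U(-3)@>{df}>>U\otimes\Omega^1_{\PP^4}@>>>U\otimes\Omega^1_X@>>>0.
\end{CD}
$$
Thus $e_2=\kappa\circ\beta$. On the other hand, sending each $s_i$ to its
first jet lifts $\pi$ to the sheaf of jets. By the Leibniz rule, this lift
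restricts to $\pm\beta$ on $K$. Thus $\At(U)=\pm\beta\circ e_1$, which proves
(\ref{link}).

Viewing $x$ as a map $E\to U$, we obtain $e_2\circ e_1\circ x=0$ in
$\Ext^2(E,E(-2))$. By 4.2, $e_1\circ x=0$. This means that $x$ factors through
$\pi$, and 4.3 applies.\qed

\para{4.6} We recall the construction of $M$ ([H-L], \S\S4.3, 4.5 and 8.1).
For $n\gg0$, let $Q$ be the open subset of the Quot scheme parametrizing the
instanton quotients $\cO_X(-n)^{P(n)}\to E$ which induce a basis of
$H^0(E(n))$. The projective scheme $M$ is a good quotient $q:Q\to M$ by
$PGL_{P(n)}$, and $q$ is a principal bundle over the stable locus. The
construction also provides, for $m\gg n$, an ample line bundle on $M$. Its
pull-back to the base $T$ of any family $\cE$ is a positive power of
\begin{equation}\label{ample}
\lambda_m^{P(n)}\otimes\lambda_n^{-P(m)},\qquad\text{where }
\lambda_k=\det R\pr_{T*}\cE(k).
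\end{equation}

Since $E(n)$ has no higher cohomology, the Kodaira--Spencer map of $Q$ is onto
at every point, and the obstruction space of $Q$ is $\Ext^2(E,E)$. By 4.4, $Q$
is smooth. Hence $M$ is normal, and its stable locus is smooth of dimension 5.
The morphism $c_Q$ is invariant and descends to
$$c:M\to J,\qquad[E]\mapsto c_2(E)-2\ell_0.$$
Proposition 4.5 applies to $c_Q=c\circ q$ at every point of $Q$.

\para{4.7} Let $\Sigma\subset M$ be the image of the morphism $B\times B\to M$,
$(\ell,\ell')\mapsto[I_\ell\oplus I_{\ell'}]$. It is closed and irreducible,
and it consists of the classes of the sheaves of type (b).

The conics of $X$ are parametrized by the $\PP^2$-bundle over $B$ of pairs
$(\ell,\Pi)$, where $\Pi$ is a plane containing $\ell$, through the relation
$\Pi\cap X=\ell+C$. A smooth hyperplane section of $X$ contains smooth conics,
pairs of distinct incident lines and pairs of skew lines. In particular the
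general conic is smooth. The variety of pointed conics is smooth over the
$\PP^2$-bundle, with irreducible general fibre, so it is irreducible.
Construction (3.1) works in families, since $H^1(R)=0$, and maps this variety
to $M$.

Let $D$ be the closure of the image. It is irreducible of dimension 4 by
(3.1), and it meets $\Sigma$ by 3.2. Since $C=h^2-\ell$ in $CH^2(X)$, the
image $B'=c(D)$ is a translate of $-B$. By 3.4, all points of $M$ outside
$\Sigma\cup D$ are of type (a).

\stat{Lemma 4.8}{The scheme $M$ is irreducible of dimension $5$.}

\pf As $M$ is normal, its irreducible components are disjoint. The connected
set $\Sigma\cup D$ lies in one of them, which contains stable points and so
has dimension 5. Any other component consists of bundles of type (a). It is
therefore a smooth projective fivefold, and contains a smooth projective curve
$T$. The Brauer group of $T$ vanishes by Tsen's theorem, so the inclusion
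$T\subset M$ is induced by a family $\cE$. The function
$$k\mapsto\deg\lambda_k=\chi\bigl(X,(R\pr_{X*}\cE)(k)\bigr)-P(k)\chi(\cO_T)$$
is a polynomial of degree at most 3. By 2.2 it vanishes at $0$, $-1$ and $-2$,
so it is a multiple of $P$. Then (\ref{ample}) has degree zero on $T$, which
contradicts ampleness.\qed

\stat{Proposition 4.9}{The morphism $c$ is birational, and $D$ is the only
prime divisor which it contracts.}

\pf Suppose that a smooth point of $M$ is represented by a sheaf $E$ with
$E^{**}\not\simeq\cO_X^2$. By 4.5, the differential of $c\circ q$ is onto at a
point of $Q$ above it, so $c$ is \'etale there. This covers all points of
type (a).

Let $\ell$ and $\ell'$ be skew lines. Since $\chi(I_{\ell'},I_\ell)=-1$ and
$\Ext^3(I_{\ell'},I_\ell)^*=\Hom(I_\ell,I_{\ell'}(-2))=0$, there is a nonsplit
extension
$$0\to I_\ell\to E\overset{\varphi}{\to}I_{\ell'}\to0.$$
It represents the point $[I_\ell\oplus I_{\ell'}]$, and we claim that
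$E^{**}\not\simeq\cO_X^2$. Otherwise $\Hom(E,\cO_X)$ has dimension 2, so the
inclusion $I_\ell\subset\cO_X$ extends to $\psi:E\to\cO_X$. The composite of
$\psi$ with $\cO_X\to\cO_\ell$ factors through $I_{\ell'}$. As the lines are
skew, $\Hom(I_{\ell'},\cO_\ell)$ is spanned by the restriction map. So for some
$\alpha\in\CC$, the map $\psi-\alpha\varphi$ takes values in $I_\ell$ and
splits the extension, a contradiction.

Let $\Sigma_0\subset\Sigma$ be the closed set of points which are singular on
$M$ or come from two lines that are not skew. Since $M$ is normal and
$B\times B$ is irreducible, $\dim\Sigma_0\le3$. We have shown that $c$ is
\'etale outside $D\cup\Sigma_0$. In particular $c$ is onto and contracts no
prime divisor other than $D$.

Let $M\to J'\to J$ be the Stein factorization of $c$. The variety $J'$ is
normal and irreducible. The finite map $J'\to J$ is \'etale over the
complement of $B'\cup c(\Sigma_0)$, a closed set of codimension at least 2. By
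the Zariski--Nagata purity theorem it is \'etale everywhere, so $J'$ is an
abelian variety. The morphism $B\to M\to J'$ given by
$\ell\mapsto[I_\ell\oplus I_{\ell_0}]$ lifts the Abel--Jacobi map $B\to J$. As
$J=\Alb(B)$, it induces a section of $J'\to J$. Hence $J'=J$, and $c$ is
birational.\qed

\stat{Theorem 4.10}{The morphism $c:M\to J$ is the blow-up of $J$ along the
translate $B'$ of $-B$.}

\pf Let $I$ be the ideal of the smooth surface $B'$, let $\widetilde J$ be the
blow-up, and let $\widetilde D$ be its exceptional divisor. We first show that
$D$ and $\widetilde D$ define the same valuation.

A general point $y\in D$ is the class of a sheaf $E_{C,p}$ with $C$ smooth.
Write $\Pi\cap X=\ell+C$. Both $M$ and $D$ are smooth at $y$, and
$dc(T_yD)=T_{c(y)}B'$ by generic smoothness. So $\Lambda_y=dc(T_yM)$ has
dimension at most 3. By 4.5, its annihilator in $V$ consists of forms
vanishing on $C$. This annihilator is therefore exactly the two-dimensional
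space of equations of $\Pi$, and $\dim\Lambda_y=3$.

Let $g_1,g_2,g_3$ be local equations of $B'$ and $t$ a local equation of $D$.
Write $c^*g_i=tu_i$. Since $\Lambda_y\ne T_{c(y)}B'$, the $u_i$ do not all
vanish at $y$. So the birational map $M\dashrightarrow\widetilde J$ is defined
at $y$, and sends $y$ to the point $(c(y),\Lambda_y/T_{c(y)}B')$ of
$\widetilde D$. Now $c(y)$ determines $\ell$ and $\Lambda_y$ determines $\Pi$,
so this point determines $C$, and hence $y$. Thus $D$ dominates the
irreducible fourfold $\widetilde D$. The discrete valuation ring $\cO_{M,D}$
then dominates $\cO_{\widetilde J,\widetilde D}$ and has the same fraction
field, so the two rings are equal. Since $c_*\cO_M=\cO_J$, it follows that
$$c_*\cO_M(-kD)=I^k\qquad\text{for all }k\ge0.$$

Finally, let $A$ be an effective ample Cartier divisor on $M$ which does not
contain $D$. The effective divisor $L=c_*A$ is Cartier because $J$ is smooth.
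By 4.9, $c^*L=A+aD$ for an integer $a\ge0$. So $-aD$ is Cartier and ample
relative to $c$, and $a>0$ because $c$ is not finite. Therefore
$$M\simeq\Proj_J\bigoplus_{k\ge0}c_*\cO_M(-kaD)
=\Proj_J\bigoplus_{k\ge0}I^{ka}\simeq\widetilde J.$$
This proves Theorem 1.3.\qed

\bigskip
\centerline{\textbf{References}}
\medskip
{\parindent=0pt\parskip=4pt

[Ba] W. Barth, \emph{Some properties of stable rank-2 vector bundles on
$\PP_n$}, Math. Ann. 226 (1977), 125--150.

[B] A. Beauville, \emph{Vector bundles on the cubic threefold}, Contemp. Math.
312 (2002), 71--86; arXiv:math/0005017.

[Be] A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear
algebra}, Funct. Anal. Appl. 12 (1978), 214--216.

[B-F] R.-O. Buchweitz, H. Flenner, \emph{A semiregularity map for modules and
applications to deformations}, Compositio Math. 137 (2003), 135--210.

[C-G] H. Clemens, P. Griffiths, \emph{The intermediate Jacobian of the cubic
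threefold}, Ann. of Math. 95 (1972), 281--356.

[D] S. Druel, \emph{Espace des modules des faisceaux de rang 2 semi-stables de
classes de Chern $c_1=0$, $c_2=2$ et $c_3=0$ sur la cubique de $\PP^4$},
Internat. Math. Res. Notices 2000, no.~19, 985--1004.

[H] R. Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. 254 (1980),
121--176.

[Hu] D. Huybrechts, \emph{The geometry of cubic hypersurfaces}, Cambridge
University Press (2023).

[H-L] D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves},
2nd ed., Cambridge University Press (2010).

[I-M] A. Iliev, D. Markushevich, \emph{The Abel--Jacobi map for a cubic
threefold and periods of Fano threefolds of degree 14}, Doc. Math. 5 (2000),
23--47.

[K] A. Kuznetsov, \emph{Derived category of a cubic threefold and the variety
$V_{14}$}, Proc. Steklov Inst. Math. 246 (2004), 171--194.

[K-M] A. Kuznetsov, D. Markushevich, \emph{Symplectic structures on moduli
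spaces of sheaves via the Atiyah class}, J. Geom. Phys. 59 (2009), 843--860.

[L-M-S] M. Lahoz, E. Macr\`{\i}, P. Stellari, \emph{Arithmetically
Cohen--Macaulay bundles on cubic threefolds}, Algebr. Geom. 2 (2015),
231--269.

[M-T] D. Markushevich, A. S. Tikhomirov, \emph{The Abel--Jacobi map of a
moduli component of vector bundles on the cubic threefold}, J. Algebraic Geom.
10 (2001), 37--62.

[M] M. Maruyama, \emph{Boundedness of semi-stable sheaves of small ranks},
Nagoya Math. J. 78 (1980), 65--94.

[Mu] D. Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of
Math. Studies 59, Princeton University Press (1966).

[Q] X. Qin, \emph{Bridgeland stability of minimal instanton bundles on Fano
threefolds}, arXiv:2105.14617.

[S-S] E. Shinder, A. Soldatenkov, \emph{On the geometry of the
Lehn--Lehn--Sorger--van Straten eightfold}, Kyoto J. Math. 57 (2017),
789--806; arXiv:1601.08186.

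[V] C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge
University Press (2002).

}
\end{document}
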